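\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\rank}{rank}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bHank}{{\mathbf\Gamma}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Singular values of Hankel operators]{An elementary proof of sharp estimates for singular values of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Pushnitski and Yafaev says that the singular values of a Hankel matrix $\{h(j+k)\}$ are $O(n^{-\alpha})$ if $h(j)=O(j^{-1}(\log j)^{-\alpha})$ and the iterated differences of $h$, up to a certain order, satisfy the matching bounds. We give a short proof which uses only Taylor's formula and Hilbert's inequality and treats all $\alpha>0$ at once. It needs differences of order $[\alpha+1/2]$ only, and this order cannot be lowered. The same argument applies to integral Hankel operators in $L^2(\bbR_+)$.
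\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}

We consider Hankel operators in their discrete and continuous representations. A complex sequence $h$ on $\bbZ_+=\{0,1,\dots\}$ and a complex function $\bh$ on $\bbR_+=(0,\infty)$ define operators in $\ell^2(\bbZ_+)$ and in $L^2(\bbR_+)$ by
$$
(\Gamma(h)u)(j)=\sum_{k=0}^\infty h(j+k)u(k),
\qquad
(\bHank(\bh)\bu)(t)=\int_0^\infty \bh(t+s)\bu(s)\,ds .
$$
We write $\bh^{(m)}$ for the derivatives of $\bh$ and $h^{(m)}$ for the iterated differences of $h$, so that $h^{(0)}=h$ and $h^{(m+1)}(j)=h^{(m)}(j+1)-h^{(m)}(j)$.

\subsection{The estimate}

The bound $h(j)=O(1/j)$ makes $\Gamma(h)$ bounded, and an extra logarithmic factor makes it compact. A.~Pushnitski and D.~Yafaev \cite{PY} found how fast the singular values then decay. Their main theorem states that, for $\alpha>0$, the conditions
\begin{equation}
h^{(m)}(j)=O(j^{-1-m}(\log j)^{-\alpha}),\quad j\to\infty,\quad m=0,\dots,M,
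\label{hyp}
\end{equation}
imply
\begin{equation}
s_n(\Gamma(h))=O(n^{-\alpha}),\quad n\to\infty,
\label{concl}
\end{equation}
where
\begin{equation}
M=0\ \text{ if }\ \alpha<1/2,\qquad M=[\alpha]+1\ \text{ if }\ \alpha\geq1/2
\label{MPY}
\end{equation}
and $[\,\cdot\,]$ is the integer part. This estimate controls the error terms in their asymptotic formulas for eigenvalues \cite{PY2}. Those formulas also show that the exponent in \eqref{concl} is sharp.

The proof in \cite{PY} has two parts. For $\alpha<1/2$ it uses real interpolation between Hilbert--Schmidt and bounded operators. For $\alpha\geq1/2$ it rests on V.~Peller's description of Hankel operators of Schatten classes in terms of Besov spaces, and on the weak type version of that description \cite[Chapter~6]{Peller}. The multi-variable extension in \cite{Tan} follows the same route.

Our purpose is to prove the theorem directly. Given $n$, we discard all but the first $2^n-1$ rows of the matrix. By Hilbert's inequality this costs $O(n^{-\alpha})$ in norm. We cut the remaining rows into $O(n)$ groups, and on each group we replace $h(j+k)$ by its Taylor polynomial in $j$. The result has rank $O(n)$, and the Hilbert--Schmidt norm of the error is $O(n^{1/2-\alpha})$. This gives \eqref{concl}. No symbols, Besov spaces or interpolation theorems are involved, and there is no division into cases.

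\subsection{Discussion}

Estimating singular values by polynomial approximation of the kernel is a classical method. It goes back to H.~Weyl \cite{Weyl} and was developed systematically by M.~Sh.~Birman and M.~Z.~Solomyak \cite{BS67,BS77}. Recently A.~Azimifard \cite{Az} treated the kernel $1/(t+s)$ by polynomial approximation on dyadic intervals in one variable, with the other variable running over the whole half-line, as it does here. For $M=0$ our decomposition is essentially the splitting that underlies the interpolation argument of \cite{PY}. What we add is the observation that a suitably graded partition, combined with Hilbert's inequality, gives the whole theorem.

The argument works for every integer $M>\alpha-1/2$. The least such integer is $[\alpha+1/2]$, which never exceeds \eqref{MPY} and is smaller when $\alpha\geq 1$ has fractional part less than $1/2$. The best order was left undetermined in \cite{PY}, where it is shown that $M=[\alpha]-2$ does not suffice for $\alpha\geq2$. We show by an example that $[\alpha+1/2]$ is the exact answer.

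\subsection{Singular values}\label{sec.sv}

We need two standard facts. The first is Hilbert's inequality \cite[Chapter~IX]{HLP}: if $K$ is a matrix on $\bbZ_+$ or an integral kernel on $\bbR_+$, then
\begin{equation}
\abs{K(j,k)}\leq \frac{c}{j+k+1}
\quad\text{or}\quad
\abs{K(t,s)}\leq\frac{c}{t+s}
\quad\Rightarrow\quad
\norm{K}\leq\pi c .
\label{hilb}
\end{equation}
The second is the formula $s_n(X)=\inf\{\norm{X-F}:\rank F<n\}$, see \cite[Chapter~II]{GK}. We take it as the definition of $s_n(X)$ for any bounded $X$; then $X$ is compact if and only if $s_n(X)\to0$. Let $\norm{\cdot}_2$ be the Hilbert--Schmidt norm. Since $ns_n(H)^2\leq\norm{H}_2^2$, the formula shows that
\begin{equation}
s_{r+n}(F+H+T)\leq n^{-1/2}\norm{H}_2+\norm{T}\quad\text{if}\quad \rank F\leq r .
\label{three}
\end{equation}

\subsection{Plan of the paper}

Section~2 contains the statements and the scheme of the proofs. The continuous case is treated in Section~3 and the discrete case in Section~4, and neither depends on the other. In particular, Sections~\ref{sec.scheme} and \ref{sec.disc} form a complete proof of \eqref{concl}. The example comes last.

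Logarithms are taken to base $2$, which affects only the constants. We put $\jap{x}=(1+x^2)^{1/2}$ and write $\lceil x\rceil$ for the least integer $\geq x$. The letter $C$ stands for constants depending only on $\alpha$ and $M$. Empty sums are zero, and $0^0=1$.

\section{Main results}

\subsection{Discrete representation}

For $\alpha>0$ and a sequence $h$, put
$$
A_m=\sup_{j\geq0}\,(j+1)^{1+m}(\log(j+2))^{\alpha}\abs{h^{(m)}(j)} .
$$
Thus \eqref{hyp} means that $A_0,\dots,A_M$ are finite.

\begin{theorem}\label{thm.d}
Let $\alpha>0$, and let $M\geq0$ be an integer with $M>\alpha-1/2$. If $A_0$ and $A_M$ are finite, then $\Gamma(h)$ is compact and
$$
s_n(\Gamma(h))\leq C(A_0+A_M)\,n^{-\alpha},\quad n\geq1 .
$$
\end{theorem}

\begin{theorem}\label{thm.do}
Let $\alpha$ and $M$ be as above. If \eqref{hyp} holds with $o$ in place of $O$ for $m=0$ and $m=M$, then $s_n(\Gamma(h))=o(n^{-\alpha})$.
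\end{theorem}

The integer \eqref{MPY} exceeds $\alpha-1/2$. Hence these statements contain Theorems~2.1--2.3 of \cite{PY}, including the bounds for the weak Schatten quasi-norm $\sup_n n^\alpha s_n$. The restriction on $M$ is necessary:

\begin{theorem}\label{thm.ex}
Let $M$ be an integer with $0\leq M\leq\alpha-1/2$. Then there is a sequence $h$ satisfying \eqref{hyp} for which $\sup_n n^\alpha s_n(\Gamma(h))=\infty$.
\end{theorem}

\subsection{Continuous representation}

In this case we put
$$
g_m(t)=t^{1+m}\jap{\log t}^{\alpha}\abs{\bh^{(m)}(t)},
\qquad A_m=\sup_{t>0}g_m(t).
$$

\begin{theorem}\label{thm.c}
Let $\alpha>0$, and let $M\geq0$ be an integer with $M>\alpha-1/2$. Let $\bh$ be measurable, and let $\bh\in C^M(\bbR_+)$ if $M\geq1$. If $A_0$ and $A_M$ are finite, then $\bHank(\bh)$ is compact and
$$
s_n(\bHank(\bh))\leq C(A_0+A_M)\,n^{-\alpha},\quad n\geq1 .
$$
\end{theorem}

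\begin{theorem}\label{thm.co}
If, in addition, $g_0(t)$ and $g_M(t)$ tend to zero as $t\to0$ and as $t\to\infty$, then $s_n(\bHank(\bh))=o(n^{-\alpha})$.
\end{theorem}

These statements contain Theorems~2.6--2.8 of \cite{PY}.

\subsection{Scheme of the proofs}\label{sec.scheme}

Let $\Gamma$ be either of the two operators, and let $A=A_0+A_M$. For every $n\geq1$ we will write $\Gamma=F+H+T$ with
\begin{equation}
\rank F\leq Cn,\qquad \norm{H}_2^2\leq CA^2n^{1-2\alpha},\qquad \norm{T}\leq CAn^{-\alpha}.
\label{goal}
\end{equation}
Then \eqref{three} gives $s_{Kn}(\Gamma)\leq CAn^{-\alpha}$ with an integer $K=K(\alpha,M)$. The singular values are non-increasing and $s_1(\Gamma)\leq\pi A_0$ by \eqref{hilb}, so Theorems~\ref{thm.d} and \ref{thm.c} follow.

To construct $F$, we cut the $\ell$th dyadic block of rows into $\lceil\rho_\ell\rceil\leq2\rho_\ell$ pieces, where
$$
\rho_\ell=(n/\ell)^\beta\geq1,\quad \ell=1,\dots,n,\qquad \beta=\frac{2\alpha}{2M+1}.
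$$
The assumption $M>\alpha-1/2$ says exactly that $\beta<1$. Therefore
\begin{equation}
\sum_{\ell=1}^n\rho_\ell\leq\frac{n}{1-\beta},
\qquad\text{while}\qquad
\ell^{-2\alpha}\rho_\ell^{-2M}=n^{-2\alpha}\rho_\ell
\label{rho}
\end{equation}
by the choice of $\beta$. This one sum will bound both the rank and the error.

\section{Continuous representation}

\subsection{The $O$-estimate}

The rows of the kernel are controlled by the quantities
$$
\Phi_m(\tau)=\tau^{1+2m}\int_\tau^\infty\abs{\bh^{(m)}(x)}^2dx,\quad m\in\{0,M\}.
$$
Substitute $x=\tau y$ and use that $\jap{\log\tau}\leq(1+\log y)\jap{\log(\tau y)}$ for $y\geq1$. This gives
\begin{equation}
\jap{\log\tau}^{2\alpha}\Phi_m(\tau)\leq\int_1^\infty g_m(\tau y)^2\,\frac{(1+\log y)^{2\alpha}}{y^2}\,dy\leq CA_m^2 .
\label{Phi}
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{thm.c}$]
Let $T$ have the kernel $\bh(t+s)$ where $t\geq2^n$ or $\max\{t,s\}<2^{-n}$, and zero elsewhere. On this set $\abs{\log(t+s)}\geq n-1$, so that $\jap{\log(t+s)}\geq n/2$. By \eqref{hilb},
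\begin{equation}
\norm{T}\leq\pi(2/n)^{\alpha}\sup_{\abs{\log x}\geq n-1}g_0(x)\leq CA_0n^{-\alpha}.
\label{Tc}
\end{equation}

The interval $[2^{-n},2^n)$ is the union of the blocks $[\tau,2\tau)$ with $\tau=2^{\ell-1}$ or $\tau=2^{-\ell}$, $\ell=1,\dots,n$. In both cases $\jap{\log\tau}\geq\ell/2$. Cut each block into $\lceil\rho_\ell\rceil$ equal pieces. For $t$ in a piece with left endpoint $a$, put
$$
F(t,s)=\sum_{m=0}^{M-1}\frac{(t-a)^m}{m!}\,\bh^{(m)}(a+s).
$$
For all other $t$ put $F(t,s)=0$, and let $H(t,s)=\bh(t+s)-F(t,s)-T(t,s)$.

For $t$ in a piece, Taylor's formula gives
$$
H(t,s)=\int_a^t\frac{(t-y)^{M-1}}{(M-1)!}\,\bh^{(M)}(y+s)\,dy
$$
if $M\geq1$, and $H(t,s)=\bh(t+s)$ if $M=0$. Since $\tau\leq a\leq t\leq a+\tau/\rho_\ell$, Minkowski's inequality yields
$$
\int_0^\infty\abs{H(t,s)}^2ds\leq(\tau/\rho_\ell)^{2M}\int_\tau^\infty\abs{\bh^{(M)}(x)}^2dx=\tau^{-1}\rho_\ell^{-2M}\Phi_M(\tau).
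$$
Outside the blocks, $H(t,s)$ equals $\bh(t+s)$ on the strip $t<2^{-n}\leq s$ and vanishes elsewhere. Integrating in $t$, we obtain
\begin{equation}
\norm{H}_2^2\leq\Phi_0(2^{-n})+\sum_{\ell=1}^n\rho_\ell^{-2M}\bigl(\Phi_M(2^{\ell-1})+\Phi_M(2^{-\ell})\bigr).
\label{Hc}
\end{equation}
By \eqref{Phi} and \eqref{rho}, this is at most $CA^2n^{-2\alpha}(1+\sum_\ell\rho_\ell)\leq CA^2n^{1-2\alpha}$.

Finally, the operator $F=\bHank(\bh)-H-T$ is bounded. It maps compactly supported functions to functions which are polynomials of degree less than $M$ on each piece and vanish elsewhere. Hence $\rank F\leq4M\sum_\ell\rho_\ell\leq Cn$, and \eqref{goal} is proved.
\end{proof}

\subsection{The $o$-estimate}

\begin{proof}[Proof of Theorem~$\ref{thm.co}$]
We use the same decomposition. Now \eqref{Tc} gives $\norm{T}=o(n^{-\alpha})$. By dominated convergence in \eqref{Phi},
$$
\eta_\ell:=\ell^{2\alpha}\bigl(\Phi_M(2^{\ell-1})+\Phi_M(2^{-\ell})\bigr)\to0,\quad \ell\to\infty .
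$$
Since $\beta<1$, it follows from \eqref{Hc} and \eqref{rho} that
$$
\norm{H}_2^2\leq CA_0^2n^{-2\alpha}+n^{\beta-2\alpha}\sum_{\ell=1}^n\eta_\ell\,\ell^{-\beta}=o(n^{1-2\alpha}).
$$
Thus \eqref{three} gives $s_{Kn}(\bHank(\bh))=o(n^{-\alpha})$, and monotonicity completes the proof.
\end{proof}

\section{Discrete representation}

\subsection{The $O$-estimate}\label{sec.disc}

Taylor's formula is used in Newton's form: for $b,x\in\bbZ_+$,
\begin{equation}
\Bigl| h(b+x)-\sum_{m=0}^{M-1}\binom{x}{m}h^{(m)}(b)\Bigr|\leq x^M\sup_{i\geq b}\abs{h^{(M)}(i)} .
\label{newton}
\end{equation}
Indeed, let $R(x)$ be the expression under the modulus on the left. By Pascal's rule, $R^{(m)}(0)=0$ for $m<M$ and $R^{(M)}(x)=h^{(M)}(b+x)$. So $R$ is recovered from $R^{(M)}$ by $M$ summations, each having at most $x$ terms.

\begin{proof}[Proof of Theorem~$\ref{thm.d}$]
Let $T$ be the matrix $\Gamma(h)$ with the rows $j<2^n-1$ replaced by zeros. In the other rows $\log(j+k+2)\geq n$, so $\norm{T}\leq\pi A_0n^{-\alpha}$ by \eqref{hilb}.

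The rows $j<2^n-1$ form the blocks $N\leq j+1<2N$, where $N=2^{\ell-1}$ and $\ell=1,\dots,n$. Cut the $\ell$th block into at most $\lceil\rho_\ell\rceil$ pieces, each consisting of consecutive integers and having diameter at most $N/\rho_\ell$. For $j$ in a piece with least element $a$, put
$$
F(j,k)=\sum_{m=0}^{M-1}\binom{j-a}{m}h^{(m)}(a+k),
$$
and let the other rows of $F$ be zero. The rows in one piece are linear combinations of the $M$ vectors $h^{(m)}(a+\cdot)\in\ell^2(\bbZ_+)$. By \eqref{rho}, $\rank F\leq2M\sum_\ell\rho_\ell\leq Cn$.

The matrix $H=\Gamma(h)-F-T$ vanishes outside the blocks. In the $\ell$th block we apply \eqref{newton} with $b=a+k$ and $x=j-a\leq N/\rho_\ell$. For $i\geq b$ we have $i+1\geq N+k$ and $\log(i+2)\geq\ell/2$. Hence
$$
\abs{H(j,k)}\leq\Bigl(\frac{N}{\rho_\ell}\Bigr)^M\frac{A_M(\ell/2)^{-\alpha}}{(N+k)^{1+M}}
\leq\frac{2^\alpha A_M\,\ell^{-\alpha}\rho_\ell^{-M}}{N+k}.
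$$
The block has $N$ rows, and $N\sum_{k\geq0}(N+k)^{-2}\leq2$. Using \eqref{rho} again, we get
$$
\norm{H}_2^2\leq CA_M^2\sum_{\ell=1}^n\ell^{-2\alpha}\rho_\ell^{-2M}
=CA_M^2n^{-2\alpha}\sum_{\ell=1}^n\rho_\ell\leq CA_M^2n^{1-2\alpha}.
$$
This proves \eqref{goal}.
\end{proof}

\subsection{The $o$-estimate}

\begin{proof}[Proof of Theorem~$\ref{thm.do}$]
Deleting the first $N$ rows of $\Gamma(h)$ leaves the Hankel matrix of the sequence $h_N(j)=h(j+N)$. Hence $s_{n+N}(\Gamma(h))\leq s_n(\Gamma(h_N))$. Theorem~\ref{thm.d}, applied to $h_N$, gives
$$
\limsup_{n\to\infty}n^\alpha s_n(\Gamma(h))\leq C\sum_{m\in\{0,M\}}\sup_{j\geq N}\,(j+1)^{1+m}(\log(j+2))^\alpha\abs{h^{(m)}(j)} .
$$
It remains to let $N\to\infty$.
\end{proof}

\subsection{The order of the differences is optimal}

The following example is not needed for the estimates above. It uses the familiar fact that the Hankel matrix
\begin{equation}
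\bigl\{e^{\pi i(a+b)^2/r}\bigr\}_{a,b=0}^{r-1}
=\bigl\{e^{\pi ia^2/r}\,e^{2\pi iab/r}\,e^{\pi ib^2/r}\bigr\}_{a,b=0}^{r-1}
\label{dft}
\end{equation}
is $\sqrt r$ times a unitary matrix. We place a scaled copy of \eqref{dft} in every second dyadic block.

\begin{proof}[Proof of Theorem~$\ref{thm.ex}$]
Let $L_1=2$ and $L_{q+1}=2^{L_q}$. For $L_q<\ell\leq L_{q+1}$ put
$$
N=4^\ell,\qquad r=r_\ell=[L_{q+1}/\ell],\qquad d=[N/(8r)].
$$
Here $\ell\geq3$ and $1\leq r<2^\ell$, so $d\geq1$ and $N/16\leq rd\leq N/8$. Fix $\varphi\in C_0^\infty(-1,3)$ equal to $1$ on $[0,2]$, and define
$$
f_\ell(x)=\frac{1}{\ell^{\alpha}r^{M}N}\sum_{\nu=0}^{2r-2}e^{\pi i\nu^2/r}\varphi\Bigl(\frac{x-2N}{d}-4\nu\Bigr),
\qquad f=\sum_{\ell\geq3}f_\ell .
$$
The terms of $f_\ell$ have disjoint supports, contained in $(15N/8,3N)$. For $m\leq M$ the $m$th derivative of $f_\ell$ is bounded by $C\ell^{-\alpha}r^{-M}N^{-1}d^{-m}\leq C\ell^{-\alpha}N^{-1-m}$. Hence $f^{(m)}(x)=O(x^{-1-m}(\log x)^{-\alpha})$. Put $h(j)=f(j)$. The difference $h^{(m)}(j)$ is an average of $f^{(m)}$ over $[j,j+m]$, so $h$ satisfies \eqref{hyp}.

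For $a=0,\dots,r-1$, let $u_{\ell,a}$ be the normalized indicator of the set of integers in $[N+4ad,N+4ad+d)$. These sets are disjoint and lie in $[N,3N/2)$, so all the vectors $u_{\ell,a}$ are orthonormal. Suppose that $j$ is in the support of $u_{\ell,a}$ and $k$ is in the support of $u_{\ell',b}$. If $\ell'<\ell$, then $j+k\in[N,15N/8)$, where $f$ vanishes. If $\ell'=\ell$, then $j+k-2N-4(a+b)d\in[0,2d)$, and therefore
$$
(\Gamma(h)u_{\ell,b},u_{\ell,a})=\frac{d}{\ell^{\alpha}r^{M}N}\,e^{\pi i(a+b)^2/r}.
$$
Thus the compression of $\Gamma(h)$ to the span of the $u_{\ell,a}$ with $L_q<\ell\leq L_{q+1}$ is an orthogonal sum of multiples of the matrices \eqref{dft}. Since $M+1/2\leq\alpha$, each singular value of the $\ell$th summand equals
$$
\frac{d\sqrt r}{\ell^{\alpha}r^{M}N}\geq\frac{1}{16\,\ell^{\alpha}r^{M+1/2}}\geq\frac1{16(\ell r)^{\alpha}}\geq\frac{1}{16L_{q+1}^{\alpha}} .
$$
Compression does not increase singular values, and the dimension of this span is
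$$
n_q=\sum_{L_q<\ell\leq L_{q+1}}r_\ell\geq\frac{L_{q+1}}2\sum_{L_q<\ell\leq 2^{L_q}}\frac1\ell .
$$
The last sum tends to infinity with $q$. Consequently $n_q^\alpha s_{n_q}(\Gamma(h))\geq\frac1{16}(n_q/L_{q+1})^\alpha\to\infty$.
\end{proof}

\begin{remark}
Take $\bh=f$ and let $u_{\ell,a}$ be the normalized indicators of the intervals themselves. The matrix elements are unchanged, so the condition $M>\alpha-1/2$ is also necessary in Theorem~\ref{thm.c}.
\end{remark}

\end{document}
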